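# The 9j and higher 3nj coefficients of SU(2) and polynomials in hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the 9j coefficient of SU(2), divided by its triangle coefficients, is not a finite sum of products of gamma functions and single or double hypergeometric series with parameters linear in the angular momenta. The number of factors and the orders of the series are arbitrary. The 3nj coefficient of a 3-connected cubic graph is a polynomial in single series exactly when the graph reduces to a product of 6j coefficients by removal of triangles. The proofs compare the roots of the Galois group of the recurrence relations with their restrictions to stretched triangles. It is also shown that series of bounded multiplicity never generate the algebra of all terminating multiple series.

## 1. Introduction

The 3nj coefficients of SU(2) connect the different coupling schemes of the quantum theory of angular momentum [1, 2], and their explicit expressions are a standard source of hypergeometric identities. The 3j and 6j coefficients are proportional to ${}_3F_2(1)$ and ${}_4F_3(1)$ series. For the 9j coefficient, Ališauskas and Jucys [3] found a triple sum, which Rosengren [4] rederived by means of Dougall's summation formula. Ališauskas [5] obtained further triple sums, as well as fourfold sums for the 12j coefficient of the second kind.

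Expressions for the general 9j coefficient in terms of generalized hypergeometric functions are recorded as unknown in section 10.2 of [2], including its electronic version of 2026. Wu [6] concluded that this coefficient does not itself belong to the ${}_pF_q$ family, although some stretched cases do (see Pain [7]). This leaves open the possibility of sums of products of such series. A lower bound for the total number of summations would not exclude them either, since a product of three ${}_4F_3(1)$ series is already a triple sum.

The analogous question for functions of one continuous variable is Siegel's problem. It was answered negatively by Fresán and Jossen [8] for $E$-functions and by Fresán, Lam and Qin [9] for $G$-functions. We take from these papers the idea of passing to the tensor category generated by the hypergeometric equations and isolating a simple factor of its Galois group. In our case the variables are the discrete parameters of the series. The obstruction comes from the vector configurations familiar from the semiclassical theory [10, 11].

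In this paper, the 9j coefficient is shown not to be a polynomial in single and double series, such as the ${}_pF_q$, Appell and Kampé de Fériet series. The 12j coefficient of the second kind is shown not to be a polynomial in single series. These two cases determine all the 3nj coefficients which are polynomials in single series.

In section 2, the admissible expressions and their phases are defined. In section 3, a numerical invariant of a phase is bounded by the multiplicity of the series, and its behaviour under restriction is found. Products of series are treated in section 4. The phases of the 9j and 12j coefficients are determined in section 5 and their stretched limits in section 6. The main results (7.1), (7.2) and (7.4) are derived in section 7. Series of arbitrary bounded multiplicity are considered in the appendix.

## 2. Preliminaries

Let $G$ be a simple 3-connected cubic graph with $2n$ vertices, and let $\{G\}$ be its 3nj coefficient. At a vertex $v$ with edges $a,b,c$ we put $h_v=j_a+j_b+j_c$ and $k_{ab}=j_a+j_b-j_c$. The square roots are removed by the normalization

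$$f_G(j)=\{G\}\prod_v\left[\frac{(h_v+1)!}{k_{ab}!\,k_{bc}!\,k_{ca}!}\right]^{1/2}.\tag{2.1}$$

This is a function on the lattice where all $k_{ab}$ are integers, taken to be zero when a triangle condition fails. The 9j coefficient corresponds to $K_{3,3}$ and the 12j coefficient of the second kind to the cube.

For any lattice with coordinates $j_1,\dots,j_m$, let $U$ be the $\mathbb Q$-space of linear forms and $K=\mathbb C(j)$. Let $\Omega$ be the algebraic closure of $K$ and $\Pi=\mathrm{Gal}(\Omega/K)$. We identify functions on the lattice which agree outside an algebraic hypersurface, so that they form a $K$-algebra. A *module* is a finite-dimensional $K$-space with commuting, bijective, semilinear shifts $S_1,\dots,S_m$.

Take $q_1,\dots,q_N\in\mathbb Z^d$, $c_i\in\mathbb C^*$, $\alpha\in\mathbb C^d$ and an integer $d\times m$ matrix $B$. The corresponding *Horn module* is the quotient of the space $K[t_1^{\pm1},\dots,t_d^{\pm1}]$ by the contiguity relations

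$$\sum_i c_iq_i\,t^{p+q_i}+(Bj+\alpha+p)\,t^p=0\qquad(p\in\mathbb Z^d),\tag{2.2}$$

with shifts $S^ut^p=t^{p+Bu}$ (cf. [12]). Its *order* is $N-\mathrm{rank}(q_i)$. That its dimension is finite is checked in section 3.

We write $f\in\mathcal H_k$ if the shifts of $f$ by some sublattice of finite index span a module whose composition factors are subquotients of tensor products of Horn modules of order at most $k$. Evidently $\mathcal H_k$ is a $K$-algebra. Already $\mathcal H_0$ contains the exponentials, the periodic functions, the indicators of rational polyhedra, and the gamma functions of affine forms with rational slopes, together with their reciprocals.

To include the $k$-fold series, write such a series as $\Phi(l(j))$, where $l$ is linear and

$$\Phi(x)=\sum_{z\in\mathbb Z^k}\prod_{i=1}^N\gamma_i(x_i+b_i\cdot z),\qquad
\gamma_i(r)=\frac{c_i^{\,r}}{\Gamma(r+\alpha_i+1)}\ \text{ or }\ (-c_i)^r\,\Gamma(-r-\alpha_i).\tag{2.3}$$

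The values at poles are replaced by zero. Linear factors and linear summation limits may be written as ratios of these functions. By inserting $\Gamma(z_s+\frac12)/\Gamma(z_s+\frac12)$ we may assume that the vectors $(b_i\cdot z)_i$ form the kernel of a surjection $Q:\mathbb Z^N\to\mathbb Z^{N-k}$. Let $q_i$ be the columns of $Q$.

The relation $(r+\alpha_i)\gamma_i(r)=c_i\gamma_i(r-1)$ fails at one point at most. Hence $t^{Qx}\mapsto\Phi(l(j)-x)$ respects (2.2), with $B=-Ql$, up to boundary terms in which one $\gamma_i$ is replaced by a Kronecker delta. The delta satisfies the same recurrence with $c_i=0$, and omitting a column does not increase the order. Induction on the number of nonzero $c_i$ shows that every terminating $k$-fold series belongs to $\mathcal H_k$.

The same proof applies to nonterminating series whose contiguous series and boundary terms converge, or are continued analytically together with their relations. It also applies when this is so only after a substitution $\alpha_i\to\alpha_i+\epsilon\alpha_i'$, with poles of bounded order at $\epsilon=0$, as happens for ${}_{p+1}F_p(1)$. Indeed, each Laurent coefficient then satisfies the relations modulo the preceding coefficients. We use the term *$k$-fold series* for all these cases. Thus

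$$\textit{every polynomial in series of multiplicity at most }k\textit{ belongs to }\mathcal H_k.\tag{2.4}$$

We next recall the formal decomposition of a module (cf. [13]). Let $L\supset\Omega$ be the algebraically closed field of Puiseux series in $1/j_1$, with coefficients in finite extensions of $\mathbb C(j_2/j_1,\dots,j_m/j_1)$, and put $|x|=2^{\deg x}$. Leading terms are homogeneous elements of $\Omega$. The shifts act on $L$ by Taylor's formula and preserve leading terms. For every module $M$,

$$M\otimes_KL=\bigoplus_yM_y,\qquad M_y=\{v:\ (y_a^{-1}S_a-1)^rv\to0\ \text{ as } r\to\infty,\text{ for all }a\},\tag{2.5}$$

where the $y_a\in\Omega^*$ are homogeneous.

Indeed, for one shift the slope decomposition (section 14.4 of [14]) gives summands having a lattice, over the valuation ring, which is mapped onto itself by $j_1^{-\rho}S_a$. Modulo the maximal ideal this operator is linear, and its generalized eigenspaces lift by successive approximation. The description in (2.5) shows that the resulting summands are preserved by the other shifts and by morphisms.

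The translates of any lattice in $M_y$ under the operators $(y_a^{-1}S_a)^{\pm1}$ generate a lattice, which we use to define a norm. On the leading terms of vectors the $S_a$ then act linearly, each with the single eigenvalue $y_a$. In particular, the labels $y$ multiply under tensor products.

We call

$$\xi=\sum_aj_a\otimes y_a\ \in\ \Xi=U\otimes_{\mathbb Z}\Omega^*\tag{2.6}$$

a *phase* of $M$ if $M_y\ne0$. The set $X(M)$ of phases is stable under $\Pi$ and is unchanged on passing to a sublattice of finite index. Commutation of the shifts on the top exterior power of $M_y$ gives, in degree $-1$,

$$\partial_a\log y_b=\partial_b\log y_a.\tag{2.7}$$

All elements of $\Xi$ used below satisfy (2.7). The sign $\equiv$ will denote congruence modulo the subspace $\Xi_0$ spanned by $u\otimes u$ and $u\otimes c$, where $0\neq u\in U$ and $c\in\mathbb C^*$.

## 3. Phases of multiple series and their restrictions

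A *presentation* of $\xi\in\Xi$ consists of a $\mathbb Q$-space $V$ with $U\subset V\subset\Omega$, a field $E$ with $\mathbb C\subset E\subset\Omega$, and an equality

$$\xi=\sum_i\sigma_i\,v_i\otimes v_i+\sum_lv_l'\otimes x_l\qquad(\sigma_i\in\mathbb Q,\ \ v_i,v_l'\in V,\ \ x_l\in E^*).\tag{3.1}$$

Its size is $\dim(V/U)+\mathrm{trdeg}_{\mathbb C}E$. The least size is the *level* $\mathrm{lev}\,\xi$. The level is subadditive and vanishes exactly on $\Xi_0$. We first prove that

$$\mathrm{lev}\,\xi\le k\quad\textit{for every phase of a Horn module of order }k.\tag{3.2}$$

We start with a dimension count of Bernstein's type [15]. Filter $\mathbb C[j][t^{\pm1}]$ by the spaces $\mathcal F_s$ spanned by $j^\beta t^p$ with $|\beta|,|p|\le s$. The components of the left-hand side of (2.2) define commuting operators $\nabla_l$. They raise $s$ by at most a constant $c$, and $[\nabla_l,t_r]=\delta_{lr}t_r$.

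Suppose $\dim\mathcal F_s=O(s^e)$. The spaces $t_l^r\ker\nabla_l$ are distinct eigenspaces of $\nabla_l$, so $\dim(\mathcal F_s\cap\ker\nabla_l)=O(s^{e-1})$. The image of $\mathcal F_s$ in the cokernel of $\nabla_l$ therefore has dimension at most $\dim\mathcal F_s-\dim\mathcal F_{s-c}+O(s^{e-1})$. This dimension is nondecreasing, and averaging between $s$ and $2s$ shows that it is $O(s^{e-1})$. After $d$ such steps we arrive at $O(s^m)$.

Consequently there is an $R$ such that, for all $s\geq1$, any $R+1$ monomials $t^p$ with $|p|\le s$ satisfy a nontrivial relation with polynomial coefficients of degree at most $s$. In particular, the Horn module has finite dimension.

Let $2^{\ell(p)}$ be the norm of the projection of $t^p$ to $M_y$. Among any $R+1$ points with $|p|\le s$ and finite $\ell(p)$, two values of $\ell$ differ by at most $s$. Hence, starting from a fixed point with finite $\ell$ and taking $s$ large, one cannot make $R$ steps of length at most $s$, each increasing $\ell$ by more than $(R+1)s$. So there is a point $p_*$ with finite $\ell(p_*)$ such that

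$$\ell(p)\le\ell(p_*)+(R+1)s\qquad\text{for }|p-p_*|\le s.$$

The maximum of $\ell(p)-4(R+1)|p-p_*|^2/s$ on this ball is attained at a point $p_s$ with $|p_s-p_*|\le s/2$. Passing to a subsequence, we obtain $\lambda\in\mathbb R^d$ such that, for each fixed $u$,

$$\ell(p_s+u)\le\ell(p_s)+\lambda\cdot u+o(1).\tag{3.3}$$

Give $xt^u$ the weight $\deg x+\lambda\cdot u$, where $x\in\Omega$ is homogeneous. Call a homogeneous Laurent polynomial $P$ of weight $\rho$ *negligible* if, for every $u$,

$$\limsup_s\big[\log_2\|t^{p_s+u}P\|-\ell(p_s)\big]<\lambda\cdot u+\rho,$$

the norm being taken after projection to $M_y$. Such polynomials span a graded ideal which does not contain 1. Since nonzero homogeneous coefficients are invertible, the ideal remains proper over $\Omega$. It therefore has a zero $t\in(\Omega^*)^d$.

Let $B_a$ be the columns of $B$. Since $\ell(p\pm B_a)=\ell(p)\pm\deg y_a$, the polynomial $t^{B_a}-y_a$ is homogeneous. One of its powers is negligible, so $t^{B_a}=y_a$ at our zero.

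Put $\rho_i=\lambda\cdot q_i$ and $w_i=c_it^{q_i}$. For $\rho\ge1$, contract (2.2) with a covector annihilating all $q_i$ with $\rho_i>\rho$. The part of weight $\rho$ is negligible, because the constants $\alpha+p$ have degree at most zero. Thus

$$\sum_{\rho_i=\rho}w_iq_i+\delta_{\rho,1}Bj\ \in\ \mathrm{span}_\Omega\{q_i:\rho_i>\rho\}.\tag{3.4}$$

Let $k_+$ be the dimension of the space of linear relations among the $q_i$ with $\rho_i>1$. Adding the contributions of (3.4) for all $\rho>1$, we see that the corresponding $w_i$ span a $\mathbb Q$-space of dimension at most $k_+$. They generate a field $E$ with $\mathrm{trdeg}\,E\le k_+$.

Choose a basis $\{q_i\}_{i\in I}$ among these vectors. For $\rho=1$, equation (3.4) reads

$$Bj=-\sum_{\rho_i=1}w_iq_i+\sum_{i\in I}\mu_iq_i.$$

Modulo $U$ its coefficients form a linear relation among the displayed $q_i$. Together with $U$ they therefore span a space $V$ with $\dim V/U\le k-k_+$. Finally,

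$$\xi=\sum_l(Bj)_l\otimes t_l=-\sum_{\rho_i=1}w_i\otimes(w_i/c_i)+\sum_{i\in I}\mu_i\otimes(w_i/c_i),$$

which proves (3.2).

We now turn to restrictions. Let $0\neq h\in U$, and let $\nu$ be a valuation of $\Omega$ extending the order of vanishing along $h=0$. Put $\nu(\xi)=\sum\nu(y_a)j_a$. If $h$ is taken as the coordinate $j_1$, comparison of poles in (2.7) gives $\nu(y_a)=0$ for $a\ne1$. Thus $\nu(\xi)\in\mathbb Qh$, and the *reduction*

$$\bar\xi=\sum_{a\ne1}j_a\otimes\bar y_a$$

is defined on the hyperplane, the bar denoting the residue. It again satisfies (2.7).

Fix a presentation (3.1) of size $k$ and put $\beta=\sum_{v_i\in\mathbb Qh}\sigma_iv_i$. This form does not depend on $\nu$. We claim that

$$\mathrm{lev}\,\bar\xi\le k,\qquad\textit{and}\qquad\mathrm{lev}\,\bar\xi\le k-1\ \textit{ unless }\ \nu(\xi)=\beta.\tag{3.5}$$

Let $V_{\ge0}$ and $V_{>0}$ be the subspaces of $V$ defined by $\nu$, and put $r_-=\dim V/V_{\ge0}$ and $r_+=\dim V_{>0}-1$. The space $\bar V$ of residues satisfies

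$$\dim\bar V/\bar U=\dim V/U-r_--r_+.$$

Extend the residue map to a linear map $\pi:V\to\bar V$. Choose a homomorphic section $s:\mathbb Q\to\Omega^*$ of $\nu$, and let $\mathrm{lc}(x)$ be the residue of $x/s(\nu(x))$. Then $\bar\xi=(\pi\otimes\mathrm{lc})\xi$ for every such section.

Under this map $v\otimes v$ goes to $\bar v\otimes\bar v$ if $\nu(v)=0$, and to zero if $\nu(v)>0$. We obtain a presentation of $\bar\xi$ whose field is generated by $\mathrm{lc}(E^*)$ and by the $\mathrm{lc}(v)$ with $v\in V$, $\nu(v)<0$. The latter elements span at most $r_-$ dimensions over $\mathbb Q$. If $\nu$ is nontrivial on $E$, the residue field of $E$ has smaller transcendence degree, and $\mathrm{lc}(E^*)$ is algebraic over this residue field with one element $\mathrm{lc}(x)$ adjoined, for any $x\in E^*$ with $\nu(x)\neq0$.

The new size is therefore at most $k-r_+$. If $r_->0$ or $\nu|_E\ne0$, we save one further unit by choosing $s$ so that one of the indicated generators equals 1. In the remaining case, where $r_\pm=0$ and $\nu|_E=0$, equation (3.1) gives $\nu(\xi)=\beta$. This proves (3.5).

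In particular, for two valuations over the same hyperplane, with reductions $\bar\xi$ and $\bar\xi'$,

$$\nu(\xi)\ne\nu'(\xi)\quad\Longrightarrow\quad\mathrm{lev}\,\xi\ge1+\min(\mathrm{lev}\,\bar\xi,\ \mathrm{lev}\,\bar\xi').\tag{3.6}$$

## 4. Products of series and the Galois group

Let $0\ne f\in\mathcal H_k$, and let $N_1,\dots,N_r$ be the Horn modules involved. For each sublattice of finite index, their tensor products, duals and subquotients generate the category of representations of a complex algebraic group $\mathcal G$ [16]. Passing to a smaller sublattice replaces $\mathcal G$ by a closed subgroup. We choose the sublattice so that the dimension of $\mathcal G$, and then its number of components, is minimal.

The group $\mathcal G$ is then connected. Indeed, the functions on its component group correspond to a finite étale $K$-algebra with shifts. Its branch hypersurface is invariant under the lattice, and hence empty. By purity of the branch locus and simple connectedness of affine space, the algebra is a product of copies of $K$. It becomes a trivial module on a smaller sublattice, so the component group is trivial by minimality.

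The functor $M\mapsto M\otimes L$ is a fibre functor, and its automorphism group is isomorphic to $\mathcal G_L$, since $L$ is algebraically closed [16]. The grading by phases defines a torus $T\subset\mathcal G_L$ whose weights on $M$ are the elements of $X(M)$. This is the analogue of Ramis's exponential torus. Let $\mathfrak g$ be the Lie algebra of the reductive quotient of $\mathcal G_L$. It acts faithfully on the sum of the composition factors of the $N_i$.

Let $M$ be a composition factor of the module of $f$, and suppose that a $\mathbb Q$-linear functional on the span of the phases is not constant on $X(M)$. It defines an element of $\mathrm{Lie}\,T$ which is not scalar on $M$. By Schur's lemma, this element does not commute with the image of $\mathfrak g$. Hence that image has a $T$-weight on which the functional is nonzero. The weight occurs both in $\mathrm{End}\,M$ and in some $\mathrm{End}\,N_i$. Using (3.2), we conclude that

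$$\textit{the functional separates two phases }\ \xi,\xi'\in X(M)\ \textit{ with }\ \mathrm{lev}(\xi-\xi')\le2k.\tag{4.1}$$

## 5. Phases of the 9j and 12j coefficients

In this section and the next, $G$ is $K_{3,3}$ ($n=3$) or the cube ($n=4$). The letters $a,b,c,d$ denote half-edges, and $\bar a$ is the other half of $a$.

A *flow* assigns a binary quadratic form $A_a$ of discriminant $4j_a^2$ to each half-edge, with $A_{\bar a}=-A_a$ and with zero sum at each vertex. Flows are counted up to $SL_2$. We factorize

$$A_a=z_a\tilde z_a,\qquad[z_a,\tilde z_a]=2j_a,\qquad z_{\bar a}=\pm\tilde z_a,\tag{5.1}$$

where the bracket is the determinant of two linear forms. At a vertex $v$ with half-edges $1,2,3$, the discriminant of $A_1+A_2$ gives

$$[z_1,z_2][\tilde z_1,\tilde z_2]=h_vk_{12}.\tag{5.2}$$

For generic $j$ the $z_a$ at $v$ are thus pairwise independent. The relation $\sum z_a\tilde z_a=0$ then means that $\tilde z_a=\sum_bt_{ab}z_b$ with $t$ antisymmetric, whence

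$$t_{ab}[z_a,z_b]=k_{ab},\qquad[z_3,z_1][\tilde z_3,z_2]=k_{13}[z_1,z_2].\tag{5.3}$$

All six factors at a vertex are therefore pairwise independent. We put

$$\xi(A)=\sum_v\xi_v,\qquad\xi_v=\sum_{\{a,b\}\text{ at }v}k_{ab}\otimes[z_a,z_b].\tag{5.4}$$

The sum does not depend on the scaling of the factors.

Replace $(z_3,j_3)$ by $(\tilde z_3,-j_3)$ at one vertex. Then $(k_{12},k_{13},k_{23})$ becomes $(h_v,-k_{23},-k_{13})$, and by (5.3) the element $\xi_v$ changes by $-k_{13}\otimes k_{13}-k_{23}\otimes k_{23}$. Hence *this reflection preserves $\xi_v$ modulo $\Xi_0$*. In particular, $\xi(-A)\equiv-\xi(A)$.

Let $\Theta$ be the antisymmetric matrix, indexed by half-edges, which has indeterminates $t_{ab}$ for pairs at one vertex, entries $\Theta_{a\bar a}=\pm1$, and zeros elsewhere. Contraction of the exponential generating functions of the 3j coefficients is a Gaussian integral [17] (see also [6, 18]). Up to a periodic sign in $f_G$, it gives

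$$F=\sum_jf_G(j)\prod t_{ab}^{k_{ab}}=\frac1{\det\Theta}=P^{-2}.\tag{5.5}$$

In the edge variables $x_e$, with $t_{ab}=\pm\sqrt{x_ax_b}$, we have $P=\sum_\gamma\pm\prod_{e\in\gamma}x_e$, where $\gamma$ runs over the unions of disjoint cycles.

We first check that $f_G$ is not supported on a hypersurface. The polynomial $P$ is irreducible, since it has degree one in each variable and any two edges lie on a common cycle. If $p(j)f_G(j)=0$, the highest pole shows that the leading form of $p$ vanishes on the image of the map $x\mapsto[x_e\partial_eP]$ on $P=0$. The fibres of this map then contain curves, on which $\sum c_e\,d\log x_e=0$, where $[c_e]$ is the image point.

A residue at a puncture gives an integer relation among the $c_e$. By irreducibility one such relation $\sum n_ec_e=0$ holds on the whole image. Then $\sum n_ex_e\partial_eP$ is a multiple of $P$, and so is zero. Thus $\sum_{e\in\gamma}n_e=0$ for every cycle. Since the ends of each edge are joined by two further disjoint paths, all $n_e$ vanish, which is a contradiction.

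Let $M_f\ne0$ be the module generated by $f_G$. It has finite dimension, since $f_G$ is a terminating multiple series. Differentiation shows that $\omega=F\Theta^{-1}$ satisfies

$$\Theta\omega=F\cdot1,\qquad\partial_{ab}F=2\omega_{ab},\qquad\partial_{ab}\omega_{cd}+\partial_{bc}\omega_{ad}+\partial_{ca}\omega_{bd}=0,\tag{5.6}$$

where $a,b,c$ meet at a vertex and $\partial_{ab}=\partial/\partial t_{ab}$.

The exponents in each entry of $\omega$ lie in one coset of our lattice, which is a direct summand of the lattice of all exponents. After fixing a projection, we may regard the entries as functions of $j$. Then $t_{ab}$ acts as a shift, and $t_{ab}\partial_{ab}$ as multiplication by $k_{ab}+\mathrm{const}$.

All entries belong to $M_f$. Indeed, the column $d$ is known at the vertex of $d$, and (5.6) propagates it to each neighbouring vertex through two linear equations with determinant $2j_a+\mathrm{const}$.

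Project to a summand $(M_f)_y$, normed by the lattice generated by $f_G$. Each $t_{ab}$ multiplies norms by a constant, which we write as $\tau_a\tau_b$. For a fixed column $d$, let $\mathcal N_v$ be the largest of the six numbers $\tau_a\|\omega_{ad}\|$ and $\tau_a^{-1}\|\omega_{\bar ad}\|$ at $v$. The leading terms $p_a,\pm q_a$ of this size satisfy

$$q_a=\sum_bt_{ab}p_b,\qquad\sum_{\rm cyclic}k_{ab}t_{ab}^{-1}p_c=0.\tag{5.7}$$

The inhomogeneous term, which occurs at the vertex of $d$, is smaller by one degree.

For scalar $t_{ab}$ the solutions of (5.7) form a plane. On this plane $p_a,q_a$ are linear forms $z_a,\tilde z_a$ satisfying (5.3), after normalization of the bracket. Thus any two of the six determine the rest. This remains true for our commuting operators $t_{ab}$, each of which has a single eigenvalue. Consequently at most one of the six numbers is less than $\mathcal N_v$.

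Call an edge *long* if $\tau_a\tau_{\bar a}\ne1$. Across the other edges $\mathcal N_v$ is constant. Suppose that a long edge $vw$ exists, and choose $d$ at $v$ on another edge. Since $\omega_{dd}=0$, we get $\mathcal N_w>\mathcal N_v$. After deletion of the long edges, take a component $C$ on which $\mathcal N$ is maximal. It does not contain $v$.

By maximality, $p_a$ or $q_a$ vanishes at each long half-edge of $C$. Passing to a one-dimensional quotient, we obtain a nonzero scalar solution of (5.7) on $C$ with this property. On the other hand, two columns based at one vertex of $C$ give two independent scalar solutions. These define forms $A_a=z_a\tilde z_a$ on the solution plane, which obey the flow conditions inside $C$. The forms on the long half-edges of $C$ have zero sum and a common zero. This implies $\sum\pm j_a=0$ over these half-edges, which is impossible because some edge leaves $C$.

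Thus there are no long edges. Two columns now define a flow on all of $G$, over the local algebra generated by the leading terms of the shifts. By (5.3), these leading terms are

$$S^u=\prod\big([z_a,z_b]/k_{ab}\big)^{k_{ab}(u)}.\tag{5.8}$$

With $j$ left free, the flows form a vector space of dimension $3n+3$, on which the discriminants are distinct irreducible quadrics. Adjoining their square roots gives an irreducible variety. It dominates the space of $j$, since $M_f\ne0$. Its generic fibre is therefore a smooth finite union of orbits, which $\Pi$ permutes transitively.

The invariant expressions (5.8) are constant on each orbit, so the local algebra is $\Omega$ itself. Hence $\dim(M_f)_y=1$, and $y$ is determined by the flow. For every composition factor $M$ of $M_f$, on any sublattice of finite index, we obtain

$$X(M)=\Big\{\xi(A)-\sum k_{ab}\otimes k_{ab}\Big\},\qquad\dim M\le\text{the number of flows},\tag{5.9}$$

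where $A$ runs over all flows over $\Omega$.

*There are at most $2^n$ such flows.* For $K_{3,3}$, regard the forms as a $3\times3$ array of vectors with zero row and column sums. The Gram matrix of $A_{11},A_{12},A_{21},A_{22}$ has one unknown $x=A_{11}\cdot A_{22}$, since $x+A_{12}\cdot A_{21}$ is prescribed. Its determinant is a quartic in $x$, and each root gives at most two orientations [10, 11].

For the cube, a flow is an octahedron with prescribed edge lengths. When one face is fixed, the other three vertices move on three conics and satisfy three equations of bidegree $(2,2)$. The multihomogeneous Bézout bound is 16.

## 6. Stretched configurations

If $h_v=0$, equation (5.2) shows that either the three $z_a$ or the three $\tilde z_a$ at $v$ are proportional. We say that $v$ has class $+$ or $-$, respectively, and call $v$ *proper* if only one of these possibilities holds.

Let $v_1,\dots,v_n$ be one side of the bipartition, in any order, and let $\Sigma_s$ be the subspace $h_{v_1}=\dots=h_{v_s}=0$. Parameters on a subspace are always taken to be generic. We shall use the following consequence of Hensel's lemma. If the number of isolated solutions over a subspace reaches the upper bound for the number of generic solutions, and the latter are simple, then all generic solutions are power series in the transverse coordinates. Here orbits are represented by points of transversal slices.

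On $\Sigma_{n-1}$, fix classes $\varepsilon_i$ and distinct common zeros $X_i$ of the forms at $v_i$. Let $R_l=z_l\tilde z_l$ ($l=1,2,3$) be the forms at $v_n$, and let $r_l$ be their angular momenta. Let $w_l$ be the corresponding neighbour of $v_n$. Its other two edges, with momenta $j,j'$, lead to vertices $v_i,v_{i'}$. We denote the zeros at these vertices by $Y_l,Y_l'$, normalized by $[Y_l,Y_l']=1$.

The form $R_l$ must split into two forms vanishing at $Y_l$ and $Y_l'$. Such a splitting is unique up to a multiple of the form vanishing at both points. The prescribed momenta are obtained, in a unique way, exactly when

$$z_l(Y_l)\tilde z_l(Y_l')=d_l+r_l,\qquad z_l(Y_l')\tilde z_l(Y_l)=d_l-r_l,\qquad d_l=\varepsilon_ij-\varepsilon_{i'}j'.\tag{6.1}$$

Put $u_l=R_l(Y_l)$ and $u_l'=R_l(Y_l')$, so that $u_lu_l'=d_l^2-r_l^2$. For the cube take $X_1+X_2+X_3=0$ and $(Y_l,Y_l')=(X_{l+1},X_{l+2})$. The only remaining condition, $\sum R_l=0$, becomes

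$$\textstyle\sum u_l=\sum u_l'=0\qquad(n=3),\tag{6.2a}$$

$$u_l+u_{l+1}'=d_{l+2}-d_l-d_{l+1}\qquad(n=4).\tag{6.2b}$$

In (6.2a) we identify $(u,u')$ with $(cu,u'/c)$.

Elimination gives a quadratic equation in each case. On $r_1=\pm d_1$ there are two solutions, one with $u_1=0\ne u_1'$ and one with $u_1'=0\ne u_1$. Both are rational, being found by successive substitution. Hence (6.2) has exactly two solutions.

On $\Sigma_n$, put the common zero at $v_n$ at infinity. The class at $v_n$ and (6.1) determine each $R_l$. The condition $\sum R_l=0$ holds automatically for $n=3$. For $n=4$ it is one linear equation, which fixes three distinct points $X_i$ up to an affine transformation. So each $\varepsilon\in\{\pm\}^n$ gives exactly one flow with distinct zeros.

This flow is proper at $v_n$, because proportionality of the $R_l$ would impose a relation on the ratios $d_l/r_l$. By symmetry it is proper at every $v_i$, and it is therefore isolated. Thus there are exactly $2^n$ generic flows $A_\varepsilon$, all of them power series in the $h_{v_i}$, and $A_{-\varepsilon}=-A_\varepsilon$. We write $\xi_\varepsilon=\xi(A_\varepsilon)$.

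By (5.2), the brackets in (5.4) are units of the power series ring, except at a vertex $v_i$ of class $+$, where they are $h_{v_i}$ times units. In successive reductions along these hyperplanes, taken in any order, we therefore have

$$\nu(\xi_\varepsilon)=h_{v_i}\ \text{ if }\varepsilon_i=+,\qquad\nu(\xi_\varepsilon)=0\ \text{ if }\varepsilon_i=-.\tag{6.3}$$

*For $s\le n-1$, the restrictions to $\Sigma_s$ of the flows with given $\varepsilon_1,\dots,\varepsilon_s$ form one Galois orbit.* This set is Galois stable, since automorphisms of the residue field lift to $\Pi$. For transitivity, consider the vector space of flows with zeros $X_1,\dots,X_s$, on which the momenta at $v_1,\dots,v_s$ are linear functions.

Each remaining edge maps this space onto all quadratic forms, and these maps have distinct kernels. To see this, take the vertex of that edge as $v_n$ and impose all $n-1$ zeros. The $R_l$ are then arbitrary subject to $\sum R_l=0$, whereas the other forms have a fixed zero. The remaining discriminants are thus distinct irreducible quadrics, and adjoining their square roots gives an irreducible variety. Our isolated orbits are components of its generic fibre, so they are conjugate.

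We next compute the reduction of $\xi_\varepsilon$ to $\Sigma_{n-1}$, using the reflections described after (5.4). Normalize the common factors at $v_i$ to be the same constant linear form. At $v_i$ use two common factors and the other factor on the third edge. One coefficient in $\xi_{v_i}$ is then $\pm h_{v_i}$, and the other two brackets reduce to $\pm2j$ of the third edge. The reduced contribution lies in $\Xi_0$.

At the opposite ends of these edges use the common factors. What remains, modulo $\Xi_0$, is

$$\chi(r,d)=\sum_{l<l'}k_{ll'}\otimes[z_l,z_{l'}]-\sum_l\big\{(r_l+d_l)\otimes z_l(Y_l)+(r_l-d_l)\otimes z_l(Y_l')\big\},\tag{6.4}$$

evaluated on one of the two conjugate solutions of (6.2).

Along $g=r_1-d_1=0$, one solution has $z_1(Y_1')=0$ and the other has $\tilde z_1(Y_1)=0$. They give $\nu(\chi)=-g$ and $\nu(\chi)=0$, respectively. Both reductions are Galois invariant, since the solutions are rational there. The same holds along $r_1+d_1=0$. In particular, $\chi$ itself is not Galois invariant.

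Now take two class vectors in $\{\pm\}^{n-1}$ which are neither equal nor opposite, with parameters $d$ and $d'$. After renumbering and possibly interchanging them, $d_1=\pm(j+j')$ and $d_1'=\pm(j-j')$. The form $h_{w_1}=r_1\pm d_1$ is not a linear combination of the $r_l$ and $d_l'$. Valuations over $h_{w_1}$ are therefore trivial on $\mathbb C(r,d')$, and the two values of $\chi(r,d')$ remain distinct and conjugate on this hyperplane.

Thus two valuations over $h_{w_1}$ take different values on $\chi(r,d)-\chi(r,d')$, and neither reduction is Galois invariant. By (3.6),

$$\mathrm{lev}\,[\chi(r,d)-\chi(r,d')]\ge2.\tag{6.5}$$

The two quadratic extensions are also distinct, since only the first splits along $h_{w_1}=0$.

Finally, let $\varepsilon,\varepsilon'\in\{\pm\}^n$ satisfy $\varepsilon_1=\varepsilon_1'$ and $\varepsilon_{n-1}\ne\varepsilon_{n-1}'$, and restrict both flows to $\Sigma_{n-2}$. For each flow, exactly half of its conjugates have class $+$ at $v_{n-1}$. Averaging over the Galois group shows that some automorphism reverses the classes of both flows at this vertex. By (6.3) we obtain two valuations with values $\pm h_{v_{n-1}}$ on the difference of the phases, and (6.5) applies to both reductions. Hence

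$$\textit{the reduction of }\ \xi_\varepsilon-\xi_{\varepsilon'}\ \textit{ to }\ \Sigma_{n-2}\ \textit{ has level at least }3.\tag{6.6}$$

## 7. Expressions in terms of single and double series

We begin with the cube. If $f_G\in\mathcal H_1$, then (4.1), (5.9) and (6.3) give $\varepsilon\ne\varepsilon'$ with $\mathrm{lev}(\xi_\varepsilon-\xi_{\varepsilon'})\le2$. For $\varepsilon'\ne-\varepsilon$ this contradicts (6.6), after renumbering the $v_i$.

For $\varepsilon'=-\varepsilon$ the difference is congruent to $2\xi_\varepsilon$. Both classes occur among the conjugates at each of the successive reductions along $h_{v_1},h_{v_2},h_{v_3}$. By (3.6) and (6.3), its level is at least 3 as well. Therefore

$$f_G\notin\mathcal H_1\quad\textit{for the 12j coefficient of the second kind.}\tag{7.1}$$

For $K_{3,3}$ we shall prove the stronger statement

$$f_G\in\mathcal H_3\setminus\mathcal H_2\quad\textit{for the 9j coefficient.}\tag{7.2}$$

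Membership in $\mathcal H_3$ follows from the triple sum [3]. For the other half, let $e_1,\dots,e_4$ be the classes modulo $\Xi_0$ of the $\xi_\varepsilon$ with $\varepsilon_1=+$. The eight phases are $\pm e_i$.

The group $\Pi$ acts on the four pairs $\pm A$ by signed permutations. The two distinct quadratic extensions on $\Sigma_2$ provide the two transpositions preserving $\varepsilon_2$. Interchanging $v_2$ and $v_3$ provides the two preserving $\varepsilon_3$. Together they generate all unsigned permutations. Since the action on the eight flows is transitive, its image also contains a nontrivial pure sign change. Every nonzero permutation-invariant group of sign changes on four letters contains $-1$. Hence some $\gamma\in\Pi$ takes every flow $A$ to $-A$.

For a valuation $\nu$ over any $h_v$, put

$$\delta_v=(\nu-\nu\circ\gamma)/h_v.\tag{7.3}$$

This functional vanishes on $\Xi_0$. By (6.3) and the symmetry of $K_{3,3}$, its value on $\xi(A)$ is the class $\pm1$ of $A$ at $v$. On $(e_1,\dots,e_4)$ the functional $\delta_{v_1}$ has the values $(1,1,1,1)$. The functionals $\delta_{v_2}$ and $\delta_{v_3}$ give two mutually orthogonal sign vectors, each with two minus signs.

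A fourth functional comes from $w_1$. On $\Sigma_2\cap\{h_{w_1}=0\}$, equations (6.2a) still give eight flows. They are proper at $v_1$ and $v_2$, because the ratios of the $u_l$, and of the $u_l'$, depend only on $(r,d)$, whereas the ratios of the momenta at these vertices do not. They are proper at $w_1$, because $u_1$ and $u_1'$ do not both vanish. So they are distinct and isolated, and the eight generic flows are power series here also.

Among the flows with $\varepsilon_1=+$, the two with $\varepsilon_2=-$ have opposite classes at $w_1$, their common factors being $z_1$ and $\tilde z_1$. The two with $\varepsilon_2=+$ are conjugate, and so have the same class. After conjugation and renumbering, we obtain a functional $\delta_{w_1}$ with values $\pm(1,1,1,-1)$. The four sign vectors are linearly independent, and hence so are the $e_i$.

Suppose now that $f_G\in\mathcal H_2$, and use the notation of section 4. By (5.9), $\dim M=8$. Let $T_0\subset T$ be the subtorus on which the characters from $\Xi_0$ are trivial. The semisimple part $\mathfrak s\subset\mathfrak{sl}_8$ of the image of $\mathfrak g$ is irreducible. It contains the image of $\mathrm{Lie}\,T_0$, which has dimension 4 and weights $\pm e_i$.

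The irreducible semisimple subalgebras of $\mathfrak{sl}_8$ of rank at least 4 are $\mathfrak{sl}_8$, $\mathfrak{sp}_8$, $\mathfrak{so}_8$ and $\mathfrak{sl}_2\oplus\mathfrak{sl}_4$. The last is excluded, because its weights are not symmetric under a change of sign. Thus $\mathfrak s$ is simple. It contains a subalgebra $\mathfrak s_0=\mathfrak{so}_8$ or $\mathfrak{sp}_8$ whose Cartan subalgebra is the image of $\mathrm{Lie}\,T_0$ and whose roots include all $\pm e_i\pm e_l$ with $i\neq l$.

As a simple ideal of $\mathfrak g$, the algebra $\mathfrak s$ acts nontrivially on a composition factor of one of the Horn modules. This factor is a tensor product of representations of $\mathfrak s$ and of the complementary ideal. Hence there are a fixed $\mu$ and a nontrivial irreducible representation of $\mathfrak s_0$ such that $\mu+\lambda$ is a phase of that Horn module, modulo $\Xi_0$, for each weight $\lambda=\sum\lambda_ie_i$ of the representation. All these phases have level at most 2.

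Take a weight $\lambda$ for which $\lambda_1,\lambda_2,\lambda_3$ are not all equal. The subalgebra $\mathfrak{sl}_3$ with roots $e_i-e_l$ ($i,l\le3$) acts nontrivially on the sum of the weight spaces with the same $\lambda_1+\lambda_2+\lambda_3$ and $\lambda_4$. This sum therefore contains three weights whose pairwise differences are such roots. Fix presentations of size at most 2 for the three corresponding phases.

Let $v=v_1$ or $w_1$. The flows belonging to $e_1,e_2,e_3$ have the same class at $v$, both for $\nu$ and for $\nu\circ\gamma$. Any two of them differ in class at another vertex on the same side. By (6.6), the reductions of the pairwise differences have level at least 3.

For each of the two valuations, at most one of the three phases can thus have a reduction of level at most 1. So one of the three retains level 2 under both valuations. By (3.5), both valuations take the value $\beta$ on this phase, and $\delta_v$ vanishes on it. Since $\delta_v$ is constant on the weights considered, $\delta_v(\mu+\lambda)=0$.

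The same argument applies to the weight $-\lambda$, so $\delta_{v_1}(\lambda)=\delta_{w_1}(\lambda)=0$. Thus every weight whose first three coordinates are not all equal satisfies

$$\lambda_4=0,\qquad\lambda_1+\lambda_2+\lambda_3=0.$$

But the weights are invariant under permutations and even sign changes. A weight with exactly one nonzero coordinate may be brought to $(c,0,0,0)$. A weight with more nonzero coordinates may be brought to one with $\lambda_4\ne0$ and the first three coordinates not all equal. Both cases are contradictory, and (7.2) is proved.

We finally consider an arbitrary graph $G$ as in section 2. Here an expression means a finite sum of products of series, gamma functions and their reciprocals, exponentials and polynomials. It is required to hold for all admissible momenta, and different expressions are allowed on finitely many rational polyhedra and congruence classes. Then

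$$\begin{gathered}f_G\textit{ has an expression in single series if and only if }G\textit{ is obtained}\\ \textit{from the tetrahedron by repeatedly replacing a vertex with a triangle.}\end{gathered}\tag{7.4}$$

For these graphs $\{G\}$ is a product of 6j coefficients [1], so such an expression exists. Conversely, suppose that $G$ contains a subdivision of a graph $G'$. Setting the other momenta equal to zero turns $f_G$ into $\pm f_{G'}$, and turns an expression into one of the same type. By (7.1) and (7.2), $G'$ can be neither the cube nor $K_{3,3}$. In particular, $G$ is planar.

If $G$ had no triangle, its dual would be a simple planar graph of minimum degree at least 4. Every simple graph of minimum degree at least 4 has a $K_5$ or an octahedral minor [19]. Then $G$ would have a cube minor, and hence a subdivision of the cube. So $G$ has a triangle. Unless $G$ is the tetrahedron, contraction of this triangle gives a smaller 3-connected cubic graph, a subdivision of which lies in $G$. Induction proves (7.4).

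The same restriction argument shows that no nonplanar graph has an expression in single and double series.

## 8. Concluding remarks

We have shown that triple series are indispensable for the 9j coefficient, even when arbitrary sums of products are admitted. Among the 3nj coefficients of 3-connected graphs, only the usual products of 6j coefficients are polynomials in ${}_pF_q$ series. These statements concern the normalization (2.1) and series whose arguments do not depend on the angular momenta. They do not exclude simpler formulas on special subspaces, such as the stretched cases of [5, 7].

For the 12j coefficient of the second kind, the least $k$ with $f_G\in\mathcal H_k$ lies between 2 and 4, by (7.1) and [5]. Its exact value is not determined here.

## Appendix. Gaussian moments and series of bounded multiplicity

Let $Z_0,\dots,Z_N$ be independent standard Gaussian variables, and put

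$$f(j)=\mathbb E\Big[Z_0^{j_0}\prod_{i=1}^N(Z_0+Z_i)^{j_i}\Big]\qquad(j_i\ge0).\tag{A.1}$$

By the binomial theorem this is a terminating $N$-fold series. It is positive when $\sum j_i$ is even. We show that

$$f\notin\mathcal H_k\qquad\textit{for }N\ge2k+2.\tag{A.2}$$

For a positive definite matrix $Q$, consider the equations

$$j_i=y_i(Qy)_i.\tag{A.3}$$

All principal minors are nonzero, so this homogeneous map has no nontrivial zero and is finite. Its generic solutions form one Galois orbit. Put $\xi_Q=\sum j_i\otimes y_i$.

If the $i$th row of $Q$ has a nonzero off-diagonal entry, the hyperplane $j_i=0$ has two preimages, $y_i=0$ and $(Qy)_i=0$. On them $\nu(\xi_Q)$ equals $j_i$ and $0$, respectively. The reductions are the elements belonging to the principal submatrix and to the Schur complement. Both operations preserve the property that all off-diagonal entries are negative. For an $N\times N$ matrix with this property, (3.6) and induction give $\mathrm{lev}\,\xi_Q\ge N-1$.

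The inverse covariance matrix in (A.1) has entries $Q_{00}=N+1$, $Q_{ii}=1$ and $Q_{0i}=Q_{i0}=-1$ for $i\geq1$, the others being zero. Integration by parts gives

$$\sum_lQ_{il}S_iS_lf=(j_i+1)f.\tag{A.4}$$

Consider a phase of the module of $f$. If $\max\deg y_i>\frac12$, the leading terms of (A.4) give a kernel vector of a principal submatrix, which is impossible. It then follows from (A.4) that all $\deg y_i=\frac12$ and that (A.3) holds. Thus the phases of each composition factor are exactly the conjugates of $\xi_Q$.

Suppose $f\in\mathcal H_k$, and apply (4.1) to a valuation over $j_0$. We obtain two phases, reducing to $y_0=0$ and $(Qy)_0=0$, whose difference has level at most $2k$. The first reduction has $y_i^2=j_i$ and lies in $\Xi_0$. The second belongs to the matrix $\delta_{il}-1/(N+1)$ and has level at least $N-1$. Hence $2k\ge N-1$, which proves (A.2).
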